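\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[The discrete complement of Lyapunov's inequality]{A short proof of the discrete complement of Lyapunov's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melbourne and Palafox-Castillo proved that $t\mapsto\log(t\sum_i x_i^t)$ is strictly concave for every summable, monotone, log-concave sequence $x$. We obtain this theorem from a single variance computation: a standard exponential variable can be written as the sum of the information content and a second term, and the two have non-negative covariance. No majorization or comparison with geometric sequences is needed. The same decomposition improves the upper tail bound for the information content.
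\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the following theorem of Melbourne and Palafox-Castillo \cite{MP}, which confirmed a conjecture from \cite{HT,MT}.

\begin{thm}[Melbourne--Palafox-Castillo]\label{thm: main}
Let $x\in\ell_1$ be a nonzero, monotone, log-concave sequence. Then
\[
    \Phi_x(t)\coloneqq\log\Big(t\sum_i x_i^t\Big)
\]
is strictly concave on $(0,\infty)$.
\end{thm}

Without the factor $t$ the function is convex, which is Lyapunov's inequality. Complements of this kind for integrals are due to Cohn \cite{Cohn} and Borell \cite{Borell}; for log-concave densities on $\mathbb{R}^d$ see Fradelizi, Madiman and Wang \cite{FMW}. On the integers log-concavity alone is not enough, as Melbourne and Tkocz \cite{MT} showed with the sequence $(\frac14,\frac12,1,\frac12,\frac14)$.

The only earlier proof of Theorem \ref{thm: main} that we know is the one in \cite{MP}. It chooses a geometric sequence sharing two power sums with $x$, shows that the functions counting the level sets of the two sequences cross at most twice, converts this into a comparison in the convex order, and treats the geometric sequence by calculus. The convex order step has a brief proof (see \cite[Section 2]{AAM} and the references there), but the other steps remain.

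Our proof uses none of these steps. As observed in \cite[Section 5]{MT}, computing $\Phi_x''$ reduces the problem to showing that $\Var(\log f(X))<1$ when $X$ has a non-increasing log-concave mass function $f$. Let $r(k)=\Prob(X>k)/f(k)$, and let $U$ be uniform on $(0,1)$ and independent of $X$. Then $f(X)(r(X)+U)$ is again uniform on $(0,1)$, so that
\begin{equation}\label{eq: idea}
    \Var\big(\log f(X)+\log(r(X)+U)\big)=1.
\end{equation}
Both summands are non-increasing in $X$, so their covariance is non-negative. The second is not constant, and therefore the first has variance less than $1$.

The tools are classical. They are the randomized probability integral transform (see \cite{Rus}), the fact that log-concave laws have increasing hazard rate (see \cite{BP}), and Chebyshev's inequality for similarly ordered functions \cite{HLP}. Each is proved where it is used. Related ideas have been applied to densities on the line. Bobkov and Madiman \cite{BM} study $\log f(X)$ through the quantile transform, and hazard rates are a standard tool for the entropy and varentropy of lifetimes, see \cite{DP}. Closest to our argument is an observation of Vu Khac Ky and Anh Dang \cite[Section 3.4.1]{KD}: for a decreasing log-concave density, the log hazard rate and the information content are monotone in the same variable, so their mean absolute differences add. What we contribute is the exact discrete decomposition behind \eqref{eq: idea} and its use to prove Theorem \ref{thm: main}.

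Section \ref{sec: applications} fixes the terminology and recalls two results of \cite{MP} that accompany the theorem. The entire proof is in Section \ref{sec: proof}, which takes only the definitions from Section \ref{sec: applications}. In Section \ref{sec: extensions} we replace the variance by an arbitrary convex function and deduce a tail bound.

\section{Applications}\label{sec: applications}

\subsection{Definitions}
All sequences are indexed by $\mathbb{Z}$, non-negative, and not identically zero. Finite and one-sided sequences are extended by zeros, sums run over the support, and logarithms are natural.

\begin{defn}
A sequence $x$ is log-concave if its support $\{i: x_i>0\}$ is an interval of integers and $x_{i-1}x_{i+1}\le x_i^2$ for all $i$. It is monotone if it is non-increasing on its support or non-decreasing on its support. An integer valued random variable has either property if its mass function does.
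\end{defn}

\begin{defn}
If $X$ has mass function $f$, its information content is $I(X)\coloneqq-\log f(X)$. Its entropy and varentropy are $H(X)\coloneqq\E I(X)$ and $V(X)\coloneqq\Var(I(X))$. Its R\'enyi entropy of order $p\in(0,\infty)$ is $H_p(X)\coloneqq\frac{1}{1-p}\log\sum_k f(k)^p$, with $H_1\coloneqq H$.
\end{defn}

\subsection{Varentropy bounds}

\begin{thm}[{\cite[Theorem 2.5]{MP}}]\label{thm: varentropy}
Every monotone log-concave random variable $X$ on $\mathbb{Z}$ has $V(X)<1$.
\end{thm}

In \cite{MP} this bound is derived from Theorem \ref{thm: main}. In Section \ref{sec: proof} we prove it directly and deduce Theorem \ref{thm: main} from it.

\subsection{R\'enyi entropy comparisons}

\begin{cor}[{\cite[Theorem 2.7]{MP}}]
If $X$ is monotone and log-concave and $0<q<p<\infty$, then
\[
    H_q(X)-H_p(X)<\frac{\log q}{q-1}-\frac{\log p}{p-1},
\]
where $\frac{\log t}{t-1}$ is read as $1$ at $t=1$.
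\end{cor}

\begin{proof}
Let $f$ be the mass function of $X$. The chord of $\Phi_f$ between $1$ and $t$ (the tangent, if $t=1$) has slope $\frac{\log t}{t-1}-H_t(X)$. By Theorem \ref{thm: main} this slope is strictly decreasing in $t$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

Reflecting or translating the index does not change $\Phi_x$, and a summable sequence that is non-increasing on its support has a first positive term. So we may assume that $x$ is non-increasing on its support $J$, and that $J$ is $\{0,\dots,N\}$ or $\{0,1,2,\dots\}$.

\begin{lem}\label{lem: variance}
Let $X$ have mass function $f$ with support $J$. If both $f(k)$ and
\[
    r(k)\coloneqq\frac{\Prob(X>k)}{f(k)}
\]
are non-increasing in $k\in J$, then $V(X)<1$.
\end{lem}

\begin{proof}
Let $U$ be uniform on $(0,1)$ and independent of $X$, and put
\[
    W\coloneqq f(X)\,\big(r(X)+U\big).
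\]
Given $X=k$, the variable $W$ is uniform on the interval $\big(\Prob(X>k),\,\Prob(X\ge k)\big]$, whose length is $\Prob(X=k)$. These intervals partition $(0,1]$. Hence $W$ is uniform on $(0,1]$, and $-\log W$ is a standard exponential variable, which has variance $1$. Write
\[
    \log W=A+B,\qquad A\coloneqq\log f(X),\qquad B\coloneqq\log\big(r(X)+U\big).
\]
Since $\log U\le B\le\log(r(0)+1)$, the variable $B$ is square integrable, and hence so is $A$.

Let $X'$ be a copy of $X$ independent of $(X,U)$, and put $A'=\log f(X')$ and $B'=\log(r(X')+U)$, with the same $U$. Because $f$ and $r$ are both non-increasing, $(A-A')(B-B')\ge0$. Since $A'$ is independent of $B$, and $A$ of $B'$, this gives
\begin{equation}\label{eq: covariance}
    2\Cov(A,B)=\E\big[(A-A')(B-B')\big]\ge0.
\end{equation}
Also $\Var(B)>0$, as $B$ is strictly increasing in $U$ for each value of $X$. Therefore
\[
    1=\Var(A)+2\Cov(A,B)+\Var(B)>\Var(A)=V(X).\qedhere
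\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: varentropy}]
For $k\ge0$ let $\rho_k=x_{k+1}/x_k$ if $k\in J$, and $\rho_k=0$ otherwise. Monotonicity and log-concavity say that $1\ge\rho_0\ge\rho_1\ge\cdots$, and summability forces $\rho_k<1$ for some $k$. Thus $x$ decays at least geometrically, so for $t>0$ the series $\sum_k x_k^t$ converges and may be differentiated term by term.

Fix $t>0$, and let $X$ have mass function $f(k)=x_k^t/\sum_i x_i^t$. Both $f(k)$ and
\[
    r(k)=\sum_{j\ge1}\Big(\frac{x_{k+j}}{x_k}\Big)^t=\sum_{j\ge1}\big(\rho_k\rho_{k+1}\cdots\rho_{k+j-1}\big)^t
\]
are non-increasing in $k\in J$, so $V(X)<1$ by Lemma \ref{lem: variance}. The case $t=1$ is Theorem \ref{thm: varentropy}. Finally, $\log f(X)$ differs from $t\log x_X$ by a constant, and so
\[
    \Phi_x''(t)
    =\sum_k f(k)\log^2x_k-\Big(\sum_k f(k)\log x_k\Big)^2-\frac1{t^2}
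    =\frac{V(X)-1}{t^2}<0.\qedhere
\]
\end{proof}

The proof also shows why the constant $1$ is sharp. For the geometric law $f(k)=(1-\lambda)\lambda^k$ the function $r$ is constant, equal to $\lambda/(1-\lambda)$. Then $\Cov(A,B)=0$, and $B$ lies in an interval of length $\log(1/\lambda)$. Hence $V(X)=1-\Var(B)\to1$ as $\lambda\to1$.

\section{Extensions}\label{sec: extensions}

The hazard rate $\Prob(X=k)/\Prob(X\ge k)$ equals $1/(1+r(k))$, so Lemma \ref{lem: variance} asks only for a non-increasing mass function with non-decreasing hazard rate. This includes laws that are not log-concave, such as $(\frac12,\frac14,\frac14)$. For all such laws the argument controls every convex function of the centered information content.

\begin{thm}\label{thm: convex order}
Let $X$ be monotone and log-concave, or let it satisfy the hypotheses of Lemma \ref{lem: variance}. If $\xi$ is a standard exponential variable, then for every convex $\varphi:\mathbb{R}\to\mathbb{R}$,
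\[
    \E\,\varphi\big(I(X)-H(X)\big)\le\E\,\varphi(\xi-1).
\]
\end{thm}

We combine the decomposition of Section \ref{sec: proof} with a standard argument on stochastic orders; compare \cite[Chapter 3]{SS}.

\begin{proof}
By Section \ref{sec: proof}, the first case reduces to the second after a reflection and a translation. With $A$, $B$ and $W$ as in the proof of Lemma \ref{lem: variance}, put $Y=\E A-A=I(X)-H(X)$ and $Z=\E B-B$. Then $Y+Z=-\log W-1$ has the law of $\xi-1$.

Suppose first that $\varphi$ is Lipschitz, and let $\varphi'$ be its right derivative. Then $\varphi'(Y)$ is a bounded non-decreasing function of $X$, while $Z$ is centered and is non-decreasing in $X$ for fixed $U$. The argument for \eqref{eq: covariance} gives $\E[\varphi'(Y)Z]\ge0$, and by convexity
\[
    \E\,\varphi(Y+Z)\ge\E\,\varphi(Y)+\E[\varphi'(Y)Z]\ge\E\,\varphi(Y).
\]
A general convex $\varphi$ is an increasing limit of maxima of finitely many of its supporting lines, and monotone convergence finishes the proof.
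\end{proof}

\begin{cor}
For $X$ as in Theorem \ref{thm: convex order} and $s\ge0$,
\[
    \Prob\big(I(X)\ge H(X)+s\big)\le e^{-s}.
\]
\end{cor}

For monotone log-concave $X$ this improves the bound $(1+s)e^{-s}$ of \cite[Theorem 2.9]{MP}.

\begin{proof}
The convex function $\varphi(y)=\max\{y-s+1,0\}$ dominates the indicator of $[s,\infty)$, and $\E\,\varphi(\xi-1)=\E\max\{\xi-s,0\}=e^{-s}$.
\end{proof}

\end{document}
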